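\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tabularx}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\colim}{colim}
\newcommand{\pt}{\textup{pt}}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}

\title[The Farrell-Jones Conjecture for virtually solvable groups]{A short proof of the Farrell-Jones Conjecture for virtually solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
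\subjclass[2020]{Primary 19D10; Secondary 18F25, 19G24, 20F16}
\keywords{Farrell-Jones Conjecture, solvable groups, Farrell-Hsiang method, marker lemma}

\begin{document}

\begin{abstract}
We give a short proof of Wegner's theorem that virtually solvable groups satisfy the $K$- and $L$-theoretic Farrell-Jones Conjecture with coefficients in additive categories. The new step is an elementary argument showing that the Farrell-Hsiang method alone applies to the groups $\Z[w,w^{-1}] \rtimes \Z$, $w$ an algebraic number.
\end{abstract}

\maketitle

\section{Introduction}

The Farrell-Jones Conjecture \cite{FJ93} describes the algebraic $K$- and $L$-theory of a group ring in terms of the virtually cyclic subgroups of the group. The case of solvable groups is an ingredient in the proofs of many other cases, among them lattices in Lie groups \cite{KLR} and $S$-arithmetic groups \cite{Rue}.

The purpose of this article is to give a short proof of the following theorem of Wegner \cite[Theorem~1.1]{Weg15}.

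\begin{theorem} \label{thm-main}
The $K$- and $L$-theoretic Farrell-Jones Conjecture with coefficients in additive categories, relative to the family of virtually cyclic subgroups, holds for every virtually solvable group.
\end{theorem}

Building on work of Farrell and Linnell \cite{FL03}, Wegner reduces the theorem to the groups $G_w = \Z[w,w^{-1}] \rtimes \Z$, where $w$ is an algebraic number which is neither zero nor a root of unity. These groups carry the whole difficulty. The Farrell-Hsiang method, combined with covers of flow spaces, was applied to polycyclic groups by Bartels, Farrell and L\"uck \cite{BFL14}, and to the case of an algebraic integer $w$ by Farrell and Wu \cite{FW14,FW15}. Farrell and Wu point out that their argument does not apply directly to $w = 2/3$. For general $w$, Wegner merges the Farrell-Hsiang method with transfer reducibility. He proves a new criterion for the conjecture by means of controlled algebra, and verifies it using homotopy actions, Bruhat-Tits trees, a warped metric and long thin covers of a flow space. The later versions of the theorem for $A$-theory and for localising invariants \cite{KUWW18,FW17,BKW21} rest on the same construction.

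We show that this construction can be dispensed with.

\begin{theorem} \label{thm-FH}
Let $w$ be an algebraic number which is neither zero nor a root of unity, and let $F$ be a finite group. Then $G_w \wr F$ is a Farrell-Hsiang group with respect to the family of virtually abelian subgroups.
\end{theorem}

The idea is as follows. Put $A = \Z[w,w^{-1}]$. The problem is to find, for a large prime $p$, a cover of $G_w$ which is invariant under $pA \rtimes \Z$ and has large Lebesgue number, bounded multiplicity and abelian stabilizers. We work in the compact group $Y = \Hom(A,\R/\Z)$. By the pigeonhole principle, $Y$ contains an element $\chi$ of order $p$ which is very close to $0$. The map
\[
G_w \to Y, \quad (a,k) \mapsto w^{-k}a\chi
\]
is invariant under $pA \rtimes \Z$. It turns one generator of $G_w$ into the homeomorphism $w^{-1}$ of $Y$ and the other into a tiny translation. So we only have to deal with a single homeomorphism, and there are two regions to consider.
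\begin{enumerate}
\item Away from the points of short period we use Rokhlin towers. Their preimages in $G_w$ have stabilizers in $A$.
\item Near the points of short period we use a logarithm. It leads to a function on $G_w$ whose level sets have cyclic stabilizers.
\end{enumerate}
Wegner's homotopy actions serve to contract in the directions of the trees. Here no such step is needed, because $\chi$ is small in all directions of $Y$ at once (see Example~\ref{ex-23}).

We quote three results about the Farrell-Jones Conjecture: the standard inheritance properties, the Farrell-Hsiang criterion of Bartels and L\"uck, and the case of CAT(0)-groups. All three are also used in \cite{Weg15}. The last one enters only for virtually abelian groups and for $C \wr \Z$ with $C$ cyclic, and it plays no part in Theorem~\ref{thm-FH}. We use no statement from \cite{Weg15}, and we do not assume the polycyclic case.

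Several of our tools have a history. Sections~\ref{sec-FJC} and~\ref{sec-reducing} streamline arguments from \cite{FL03} and \cite{Weg15}. The alternative for hyper-elementary subgroups in Lemma~\ref{lem-hyp} is of the kind used in \cite{BFL14}, \cite[Section~6]{Bar16}, \cite{FW14} and \cite{Weg15}. Lemma~\ref{lem-marker} is a version of Krieger's marker lemma \cite{Kri82}. Marker lemmas for finite-dimensional spaces are due to Gutman \cite{Gut15} and Szab\'o \cite{Sza15}, and the long thin covers of \cite{BLR08,KR17} are their counterpart for flows. Hirshberg and Wu \cite{HW17} bound the nuclear dimension of $C^*(A \rtimes \Z)$ by splitting the dual of $A$ into short and long orbits. Covers of bounded multiplicity for free actions of solvable groups are constructed in \cite{CJMST23}. What we add is the use of $\chi$ to transport such a splitting to the finite quotients of $G_w$, the treatment of short orbits by a logarithm, and a direct proof of the marker lemma for $Y$.

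Section~\ref{sec-FJC} collects the quoted results, and section~\ref{sec-reducing} contains the reduction to the groups $G_w$. In section~\ref{sec-covers} we express the Farrell-Hsiang condition in terms of covers. These covers are constructed in section~\ref{sec-Gw}.

\section{The Farrell-Jones Conjecture} \label{sec-FJC}

\begin{definition}[FJC]
Let $\mathcal F$ be a family of subgroups of a group $G$, with classifying space $E_{\mathcal F}G$. We say that \emph{FJC holds for $G$ with respect to $\mathcal F$} if the assembly maps
\begin{align*}
H^G_m(E_{\mathcal F}G;\mathbf K_{\mathcal A}) &\to H^G_m(\pt;\mathbf K_{\mathcal A}), \\
H^G_m(E_{\mathcal F}G;\mathbf L^{\langle -\infty \rangle}_{\mathcal A}) &\to H^G_m(\pt;\mathbf L^{\langle -\infty \rangle}_{\mathcal A})
\end{align*}
are bijective for all $m \in \Z$ and all additive $G$-categories $\mathcal A$ (with involution in the second case). Without further specification, FJC refers to the family of virtually cyclic subgroups.
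\end{definition}

We use this definition only through Propositions~\ref{prop-inherit}, \ref{prop-CAT0} and~\ref{prop-BL}. For the first of them see the subsection ``Inheritance properties'' of \cite{BFL14}.

\begin{proposition} \label{prop-inherit}
\begin{enumerate}
\item FJC passes to subgroups, to finite direct products and to directed colimits (the structure maps need not be injective).
\item Let $\pi \colon G \to Q$ be an epimorphism. If FJC holds for $Q$ and for $\pi^{-1}(V)$ for all virtually cyclic $V < Q$, then it holds for $G$.
\item Let $\mathcal F$ be a family containing the virtually cyclic subgroups of $G$. If FJC holds for $G$ with respect to $\mathcal F$, and FJC holds for all members of $\mathcal F$, then FJC holds for $G$.
\end{enumerate}
\end{proposition}

A \emph{CAT(0)-group} is a group which acts properly, cocompactly and isometrically on a finite-dimensional CAT(0)-space.

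\begin{proposition}[{\cite[Theorem~B]{BL12a}, \cite{Weg12}}] \label{prop-CAT0}
FJC holds for CAT(0)-groups.
\end{proposition}

\subsection{The Farrell-Hsiang method}

A finite group is \emph{hyper-elementary} if it has a cyclic normal subgroup whose index is a power of a prime. Subgroups and quotients of such a group are again hyper-elementary. Word metrics $d_G$ are always left invariant, and $d^1$ denotes the $l^1$-metric of a simplicial complex.

\begin{definition}[Farrell-Hsiang group]
A finitely generated group $G$ is a \emph{Farrell-Hsiang group with respect to $\mathcal F$} if there is $N \in \N$ such that for each $n \in \N$ one can find an epimorphism $\alpha \colon G \to Q$ onto a finite group with the following property. For each hyper-elementary $H < Q$, with $\overline H := \alpha^{-1}(H)$, there are
\begin{itemize}
\item a simplicial complex $E$ of dimension at most $N$, with a cell preserving simplicial $\overline H$-action all of whose stabilizers lie in $\mathcal F$, and
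\item an $\overline H$-map $f \colon G \to E$ with $d^1(f(g),f(g')) < 1/n$ whenever $d_G(g,g') < n$.
\end{itemize}
\end{definition}

\begin{proposition}[{\cite[Theorem~1.2]{BL12b}}] \label{prop-BL}
If $G$ is a Farrell-Hsiang group with respect to $\mathcal F$, then FJC holds for $G$ with respect to $\mathcal F$.
\end{proposition}

\subsection{Finite wreath products}

A group $G$ satisfies \emph{FJCw} if FJC holds for $G \wr F = G^F \rtimes F$ for all finite groups $F$. Taking $F$ trivial, we see that FJCw implies FJC. The next lemma is well known.

\begin{lemma} \label{lem-FJCw}
\begin{enumerate}
\item FJCw passes to subgroups, finite direct products and directed colimits. \label{w1}
\item A group satisfies FJCw if some subgroup of finite index does. \label{w2}
\item Let $\pi \colon G \to Q$ be an epimorphism. If FJCw holds for $Q$ and for $\pi^{-1}(C)$ for all cyclic $C < Q$, then it holds for $G$. \label{w3}
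\item CAT(0)-groups and virtually abelian groups satisfy FJCw. \label{w4}
\end{enumerate}
\end{lemma}
\begin{proof}
Let $F$ be a finite group.

(\ref{w1}) The functor $- \wr F$ preserves inclusions and directed colimits, and $(G_1 \times G_2) \wr F$ embeds into $(G_1 \wr F) \times (G_2 \wr F)$. Apply Proposition~\ref{prop-inherit}~(1).

(\ref{w2}) By (\ref{w1}) we can assume that the given subgroup $G_0 < G$ is normal. Then $G_0^F$ is normal in $G \wr F$, with a finite quotient $F'$. By the Kaloujnine-Krasner theorem, $G \wr F$ embeds into $G_0^F \wr F'$, which is a subgroup of $G_0 \wr (F \times F')$.

(\ref{w3}) Consider the induced map $\tilde\pi \colon G \wr F \to Q \wr F$. A virtually cyclic subgroup $V < Q \wr F$ has a cyclic subgroup $C < V \cap Q^F$ of finite index. Let $C_f < Q$ ($f \in F$) be the projections of $C$. Then $\tilde\pi^{-1}(C)$ lies in $\prod_f \pi^{-1}(C_f)$ and has finite index in $\tilde\pi^{-1}(V)$. So $\tilde\pi^{-1}(V)$ satisfies FJCw by (\ref{w1}) and (\ref{w2}). Apply Proposition~\ref{prop-inherit}~(2).

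(\ref{w4}) If $G$ acts properly, cocompactly and isometrically on $X$, then $G \wr F$ acts in this way on $X^F$. Hence CAT(0)-groups satisfy FJCw by Proposition~\ref{prop-CAT0}. This includes $\Z^n$, and (\ref{w1}) and (\ref{w2}) give all virtually abelian groups.
\end{proof}

\section{Reduction to the groups $G_w$} \label{sec-reducing}

For a non-zero algebraic number $w$, let $G_w$ be the set $\Z[w,w^{-1}] \times \Z$ with the product
\[
(a,k)(b,j) = (a + w^k b, k+j).
\]

\begin{proposition} \label{prop-reduction}
Assume that $G_w$ satisfies FJCw whenever $w$ is neither zero nor a root of unity. Then all virtually solvable groups satisfy FJCw.
\end{proposition}

We first treat two wreath products. The approximation by HNN-extensions comes from \cite[Section~4]{FL03}, and the use of CAT(0)-groups is suggested in \cite[proof of Lemma~3.1]{KUWW18}.

\begin{lemma} \label{lem-lamp}
For each cyclic group $C$, the restricted wreath product $C \wr \Z$ satisfies FJCw.
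\end{lemma}
\begin{proof}
The group $C \wr \Z$ is the directed colimit of the groups
\[
L_n := \big\langle C, t \,\big|\, [C,t^i C t^{-i}] = 1 \text{ for } 1 \leq i \leq n \big\rangle.
\]
Here $L_n$ is the HNN-extension of $C^{n+1}$ which identifies the first $n$ factors with the last $n$ factors. If $C$ is finite, then $L_n$ acts properly and cocompactly on its Bass-Serre tree. If $C = \Z$, then $L_n$ is the fundamental group of the space obtained from the flat torus $(\R/\Z)^{n+1}$ by attaching the two ends of $(\R/\Z)^n \times [0,1]$ isometrically to coordinate subtori. This compact space is non-positively curved \cite[Proposition~II.11.13]{BH99}. So $L_n$ is a CAT(0)-group in both cases, and Lemma~\ref{lem-FJCw} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-reduction}]
We use Lemma~\ref{lem-FJCw} throughout. Put $R := \Z[t,t^{-1}]$. We claim that $M \rtimes \Z$ satisfies FJCw for every $R$-module $M$, where $1 \in \Z$ acts as $t$.

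Suppose first that $M = R/\mathfrak p$ for a prime ideal $\mathfrak p$, and let $w$ be the image of $t$ in the field of fractions of $M$. If $w$ is a root of unity, then $M \rtimes \Z$ is virtually abelian. If $w$ is transcendental over the prime field, then $M \rtimes \Z$ is $\Z \wr \Z$ or $\Z/p \wr \Z$, and Lemma~\ref{lem-lamp} applies. In the remaining case the characteristic is zero and $M \rtimes \Z = G_w$ is covered by the assumption.

In general we can assume that $M$ is finitely generated, by passing to a colimit. Since $R$ is Noetherian, there is a filtration $0 = M_0 \subset M_1 \subset \dots \subset M_n = M$ whose successive quotients have the form $R/\mathfrak p$ \cite[Theorem~6.4]{Mat86}. By induction on $n$, the target of
\[
M \rtimes \Z \to (M/M_1) \rtimes \Z
\]
satisfies FJCw. The preimage of the cyclic group generated by $(x,k)$ is abelian if $k = 0$. Otherwise it is isomorphic to $M_1 \rtimes k\Z < M_1 \rtimes \Z$. Lemma~\ref{lem-FJCw}~(\ref{w3}) proves the claim.

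Now let $G$ be a non-trivial solvable group, and let $M$ be the last non-trivial term of its derived series. By induction on the derived length, $G/M$ satisfies FJCw. The preimage in $G$ of a cyclic subgroup of $G/M$ is virtually abelian or of the form $M \rtimes \Z$. Hence $G$ satisfies FJCw, and so does every group containing $G$ with finite index.
\end{proof}

\section{The Farrell-Hsiang condition in terms of covers} \label{sec-covers}

Let $G$ be a finitely generated group with a word metric, and let $B_r$ be the closed ball of radius $r \in \N$ around the identity. The $r$-ball around $g$ is then $gB_r$.

\begin{definition}[$(N,r)$-cover]
An \emph{$(N,r)$-cover of $G$ for a subgroup $\Gamma < G$} is a set $\mathcal U$ of non-empty subsets of $G$, invariant under left translation by $\Gamma$, such that
\begin{enumerate}
\item each element of $G$ lies in at most $N$ members of $\mathcal U$,
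\item each ball $gB_r$ is contained in a member of $\mathcal U$,
\item the stabilizer $\{h \in \Gamma \mid hU = U\}$ is virtually abelian for each $U \in \mathcal U$.
\end{enumerate}
\end{definition}

Such a cover is also an $(N,r)$-cover for every subgroup of $\Gamma$, and $g\mathcal U$ is one for $g\Gamma g^{-1}$.

\begin{proposition} \label{prop-criterion}
Suppose that there is $N \in \N$ with the following property. For each $r \in \N$ there is an epimorphism $\alpha \colon G \to Q$ onto a finite group such that, for each hyper-elementary $H < Q$, there is an $(N,r)$-cover of $G$ for $\alpha^{-1}(H)$. Then, for each finite group $F$, the group $G \wr F$ is a Farrell-Hsiang group with respect to the family of virtually abelian subgroups.
\end{proposition}
\begin{proof}
We first show that the hypothesis passes to $G \wr F$, with $|F| \cdot N^{|F|}$ in place of $N$. Use the generating set $B_1^F \cdot F$ of $G \wr F$. The $r$-balls are then the sets $(\prod_f g_f B_r) \cdot F$. Given $r$, choose $\alpha$ and consider the induced epimorphism $G \wr F \to Q \wr F$. Let $H < Q \wr F$ be hyper-elementary, with preimage $\overline H$. The projections $H_f < Q$ of $H \cap Q^F$ are hyper-elementary. Choose $(N,r)$-covers $\mathcal U_f$ of $G$ for $\alpha^{-1}(H_f)$. The sets
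\[
\Big(\prod_{f \in F} U_f\Big) \cdot F \qquad (U_f \in \mathcal U_f)
\]
form an $(N^{|F|},r)$-cover $\mathcal V$ of $G \wr F$ for $\prod_f \alpha^{-1}(H_f)$, and hence for its subgroup $\overline H \cap G^F$. This subgroup has index at most $|F|$ in $\overline H$. So $\overline H \cdot \mathcal V$ is a union of at most $|F|$ translates of $\mathcal V$, and its members have virtually abelian stabilizers in $\overline H$. It is therefore an $(|F| \cdot N^{|F|},r)$-cover for $\overline H$.

It remains to treat the case $F = 1$, which is the usual nerve construction. Let $\mathcal U$ be an $(N,r)$-cover of $G$ for $\overline H$. Put
\[
\phi_U(g) := \min\{r, d_G(g, G \setminus U)\}, \qquad \phi(g) := (\phi_U(g))_{U \in \mathcal U}.
\]
Then $\|\phi(g)\|_1 \geq r$ and $\|\phi(g) - \phi(g')\|_1 \leq 2N \, d_G(g,g')$. Hence $f := \phi/\|\phi\|_1$ is an $\overline H$-map from $G$ to the nerve of $\mathcal U$, with Lipschitz constant at most $4N/r$.

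Let $E$ be the barycentric subdivision of the nerve. It has dimension less than $N$, and the action on it is cell preserving. The stabilizer of a point of $E$ permutes a non-empty finite subset of $\mathcal U$, so it is virtually abelian. The coordinate of a point $x = (x_U)$ at the barycenter of a simplex $\sigma \subset \mathcal U$ is
\[
|\sigma| \cdot \max\Big\{0, \ \min_{U \in \sigma} x_U - \max_{U \notin \sigma} x_U\Big\},
\]
where an empty maximum is $0$. Each of these coordinates is $2N$-Lipschitz in $x$, and at most $N$ of them are non-zero at any point. So $f \colon G \to E$ has Lipschitz constant at most $16N^3/r$. Given $n$, it suffices to take $r = 16N^3n^2$.
\end{proof}

\section{The groups $G_w$} \label{sec-Gw}

Fix an algebraic number $w$ of degree $d$ which is neither zero nor a root of unity, and write $A := \Z[w,w^{-1}]$. We use the word metric on $G_w = A \rtimes \Z$ given by the generators $(1,0)$ and $(0,1)$. Thus $|j| \leq r$ for all $(b,j) \in B_r$. We call $k$ the \emph{height} of $(a,k)$.

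\subsection{The ring $A$ and its dual $Y$}

We need three facts about $A$.
\begin{enumerate}
\item[(A1)] Any $d+1$ elements of $A$ are linearly dependent over $\Z$.
\item[(A2)] Each non-zero $a \in A$ divides a positive integer in $A$.
\item[(A3)] For all sufficiently large primes $p$, the ring $A/pA$ is finite and non-zero.
\end{enumerate}
The first is clear. For the second, note that $a$ is a root of an integer polynomial with non-zero constant term. For the third, let $D$ be the product of the leading and the constant coefficient of an integer polynomial of degree $d$ with root $w$. Then $1,w,\dots,w^{d-1}$ is a basis of $A[1/D]$ over $\Z[1/D]$, so $A/pA \cong \F_p^d$ as a group if $p \nmid D$.

Put
\[
Y := \Hom(A,\R/\Z), \qquad V := \Hom(A,\R).
\]
Both groups are $A$-modules via $(ay)(x) := y(ax)$. With the topology of pointwise convergence, $Y$ is a compact metrizable group on which $A$ acts by continuous endomorphisms. The $A$-module $V$ is torsion-free by (A2).

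\begin{lemma} \label{lem-small}
Let $\Omega \subset Y$ be a neighborhood of $0$. For each sufficiently large prime $p$ there is $\chi \in \Omega$ with $p\chi = 0$ and $\chi(1) \neq 0$.
\end{lemma}
\begin{proof}
By compactness, $Y$ is a union of finitely many sets $Z$ with $Z - Z \subset \Omega$. Let $p$ be larger than the number of these sets, and so large that $1 \neq 0$ in the $\F_p$-vector space $A/pA$. Choose $\psi \in Y$ with $p\psi = 0$ and $\psi(1) = 1/p$. Two of the elements $\psi, 2\psi, \dots, p\psi$ lie in the same set $Z$. Let $\chi$ be their difference.
\end{proof}

\begin{example} \label{ex-23}
For $w = 2/3$ we have $A = \Z[1/6]$. Let $p > 3$ and let $\chi(a)$ be $1/p$ times the residue of $6^M a$ modulo $p$. For $|j| \leq M$ the number $6^M w^j$ is an integer between $1$ and $9^M$. So $\chi$ is close to $0$ if $M$ is large and $p$ is much larger than $9^M$. The factor $6^M$ contracts $2$-adically and $3$-adically, and the factor $1/p$ contracts in the real direction.
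\end{example}

\subsection{The logarithm}

For $s \in \R/\Z$, let $\langle s \rangle$ be its representative in $(-1/2,1/2]$. A homomorphism $A \to \R$ is the same as a $\Q$-linear map $\Q(w) \to \R$. So there is a unique map $\log \colon Y \to V$ with
\[
(\log y)(w^i) = \langle y(w^i) \rangle \qquad (0 \leq i < d).
\]

\begin{lemma} \label{lem-log}
For all $a,b \in A$ there is a neighborhood $O \subset Y$ of $0$ such that
\[
\log(ay + by') = a \log y + b \log y' \qquad \text{for all } y,y' \in O.
\]
\end{lemma}
\begin{proof}
Fix $x \in A$ and write $nx = \sum_{i=0}^{d-1} n_i w^i$ with integers $n > 0$ and $n_i$. The real number $n \langle y(x) \rangle - \sum_i n_i \langle y(w^i) \rangle$ is an integer, and it tends to $0$ as $y \to 0$. So it vanishes near $0$. In other words, $(\log y)(x) = \langle y(x) \rangle$ for all $y$ close to $0$.

Apply this to $x = aw^i$ and $x = bw^i$ for $0 \leq i < d$. For $y,y'$ close to $0$, the two sides of the asserted equation then take the values
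\[
\langle y(aw^i) + y'(bw^i) \rangle \qquad \text{and} \qquad \langle y(aw^i) \rangle + \langle y'(bw^i) \rangle
\]
at $w^i$. These agree once the last two summands have absolute value less than $1/4$.
\end{proof}

\subsection{Markers}

We call $U \subset Y$ \emph{$r$-separated} if $U \cap w^j U = \emptyset$ for $0 < |j| \leq r$.

\begin{lemma} \label{lem-marker}
Let $K \subset Y$ be a compact set such that $w^j y \neq y$ for all $y \in K$ and $1 \leq j \leq r$. Then there are $r$-separated open sets $U_0,\dots,U_d \subset Y$ such that the sets $w^j U_i$ with $0 \leq i \leq d$ and $|j| \leq r$ cover $K$.
\end{lemma}
\begin{proof}
Choose real numbers $\xi_0,\dots,\xi_d$ whose classes in $\R/\Q$ are linearly independent over $\Q$. Let $\Xi_i \subset \R/\Z$ be the image of $\xi_i + \Q$, and put
\[
Y_i := \{ y \in Y \mid y(A) \cap \Xi_i = \emptyset \}.
\]
Then $wY_i = Y_i$. Moreover $Y = Y_0 \cup \dots \cup Y_d$. Indeed, if $y(a_i) \in \Xi_i$ for all $i$, then a non-trivial relation $\sum n_i a_i = 0$, which exists by (A1), would give $\sum n_i \xi_i \in \Q$.

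Fix $i$. Let $\mathcal B$ be the collection of subsets of $Y$ whose boundary misses $Y_i$. It is closed under finite unions, finite intersections, complements and multiplication by $w^{\pm 1}$. It contains $\{y \mid y(a) \in J\}$ for each $a \in A$ and each open arc $J$ with endpoints in the dense set $\Xi_i$. Hence it contains a basis of the topology. Each point of $K$ has an $r$-separated neighborhood, so $K$ is covered by finitely many $r$-separated sets $Z_1,\dots,Z_n \in \mathcal B$. Define
\[
W_0 := \emptyset, \qquad W_s := W_{s-1} \cup \Big( Z_s \setminus \bigcup_{|j| \leq r} w^j W_{s-1} \Big) \quad (1 \leq s \leq n).
\]
By induction, $W_s$ is $r$-separated and belongs to $\mathcal B$, and the sets $w^j W_s$ with $|j| \leq r$ cover $Z_1 \cup \dots \cup Z_s$.

Let $U_i$ be the interior of $W_n$. For $y \in K \cap Y_i$ there is $j$ with $|j| \leq r$ and $w^{-j}y \in W_n$. This point lies in $Y_i$, hence not on the boundary of $W_n$. So $y \in w^j U_i$.
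\end{proof}

\subsection{Covers for the subgroups $\Gamma_p$}

For a prime $p$, put $\Gamma_p := pA \rtimes \Z < G_w$. The following proposition is the main step.

\begin{proposition} \label{prop-cover}
Let $r \in \N$. For each sufficiently large prime $p$ there is a $(4d+5,r)$-cover of $G_w$ for $\Gamma_p$.
\end{proposition}
\begin{proof}
\emph{Choices.} Since $w$ is not a root of unity, (A2) gives a positive integer $m$ which is divisible in $A$ by $w^j - 1$ for all $1 \leq j \leq r$. By Lemma~\ref{lem-log} there is an open neighborhood $O \subset Y$ of $0$ such that
\begin{equation} \label{eq-log}
\log\big(w^{-j}(y + by')\big) = w^{-j}(\log y + b \log y') \quad \text{for } y,y' \in O \text{ and } (b,j) \in B_r.
\end{equation}
If $w^j y = y$ with $1 \leq j \leq r$, then $my = 0$. So Lemma~\ref{lem-marker} applies to the compact set
\[
K := \{ y \in Y \mid my \notin O \}
\]
and provides $U_0,\dots,U_d$. By Lebesgue's covering lemma there is a neighborhood $O'$ of $0$ such that for each $y \in K$ we have
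\begin{equation} \label{eq-leb}
y + O' \subset w^j U_i \quad \text{for some } 0 \leq i \leq d \text{ and } |j| \leq r.
\end{equation}
Nothing so far depends on $p$. By Lemma~\ref{lem-small}, for each sufficiently large prime $p > m$ there is $\chi \in Y$ with
\[
p\chi = 0, \qquad \chi(1) \neq 0, \qquad m\chi \in O, \qquad b\chi \in O' \text{ for all } (b,j) \in B_r.
\]
Put $v := \log(m\chi)$. Since $\chi(1)$ has order $p > m$, we have $v(1) = \langle m\chi(1) \rangle \neq 0$. So $v \neq 0$.

Define $\theta \colon G_w \to Y$ by $\theta(a,k) := w^{-k}a\chi$. As $pA$ annihilates $\chi$, we have
\begin{equation} \label{eq-theta}
\theta(hg) = \theta(g), \qquad \theta\big(g \cdot (b,j)\big) = w^{-j}\big(\theta(g) + b\chi\big)
\end{equation}
for all $h \in \Gamma_p$ and $g, (b,j) \in G_w$. We construct two $\Gamma_p$-invariant collections of sets. The first will contain the $r$-balls around the points of $\theta^{-1}(K)$, and the second will contain all other $r$-balls.

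\emph{Towers.} For $0 \leq i \leq d$ and $n \in \Z$ put
\[
T_{i,n} := \big\{ (a,k) \in G_w \,\big|\, |k-n| \leq 2r, \ w^{-n}a\chi \in U_i \big\}.
\]
For $(c,l) \in \Gamma_p$ we have $(c,l) \cdot T_{i,n} = T_{i,n+l}$. The heights in $T_{i,n}$ are bounded. So the stabilizer of a non-empty $T_{i,n}$ consists of elements of height $0$ and is abelian.

Fix $(a,k)$ and $i$. The integers $n$ with $(a,k) \in T_{i,n}$ lie in an interval of length $4r$. Any two of them differ by more than $r$, because $U_i$ is $r$-separated. So there are at most four of them, and $(a,k)$ lies in at most $4(d+1)$ towers.

Let $g = (a,k)$ with $\theta(g) \in K$. Choose $i$ and $j$ as in (\ref{eq-leb}) for $y = \theta(g)$, and put $n := k+j$. Let $(b,j') \in B_r$, so that $g \cdot (b,j') = (a + w^k b, k+j')$. Then $|k + j' - n| \leq 2r$ and
\[
w^{-n}(a + w^k b)\chi = w^{-j}\big(\theta(g) + b\chi\big) \in U_i.
\]
Hence $gB_r \subset T_{i,n}$.

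\emph{Level sets.} Define $\Lambda \colon G_w \to V$ by
\[
\Lambda(g) := w^k \log\big(m\theta(g)\big) - av \qquad \text{for } g = (a,k).
\]
The non-empty fibers of $\Lambda$ partition $G_w$. By (\ref{eq-theta}),
\[
\Lambda\big((c,l) \cdot g\big) = w^l \Lambda(g) - cv \qquad \text{for } (c,l) \in \Gamma_p.
\]
So $\Gamma_p$ permutes the fibers. Since $V$ is torsion-free and $v \neq 0$, no element $(c,0)$ with $c \neq 0$ stabilizes a non-empty fiber. Thus the height embeds the stabilizer of such a fiber into $\Z$.

Let $g = (a,k)$ with $\theta(g) \notin K$. Then $m\theta(g)$ and $m\chi$ both lie in $O$. For $(b,j) \in B_r$, equations (\ref{eq-theta}) and (\ref{eq-log}) give
\begin{align*}
\Lambda\big(g \cdot (b,j)\big)
&= w^{k+j} \log\big(w^{-j}(m\theta(g) + b \cdot m\chi)\big) - (a + w^k b)v \\
&= w^k \big(\log(m\theta(g)) + bv\big) - (a + w^k b)v = \Lambda(g).
\end{align*}
Hence $gB_r$ lies in a single fiber.

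The non-empty towers and the non-empty fibers of $\Lambda$ together form the required cover.
\end{proof}

\subsection{Hyper-elementary subgroups}

\begin{lemma} \label{lem-hyp}
Let $r, p_0 \in \N$. There is an epimorphism $\alpha \colon G_w \to Q$ onto a finite group such that, for each hyper-elementary $H < Q$, the group $\overline H = \alpha^{-1}(H)$ is
\begin{enumerate}
\item contained in $A \rtimes k\Z$ for some $k > r$, or \label{case-1}
\item conjugate to a subgroup of $\Gamma_p$ for some prime $p > p_0$. \label{case-2}
\end{enumerate}
\end{lemma}
\begin{proof}
By (A2) and (A3) we can enlarge $p_0$ so that the following holds for all primes $p > p_0$: the prime $p$ is odd, $A/pA$ is finite, and $w^j - 1$ is invertible in $A/pA$ for $1 \leq j \leq 2r$. Choose a prime $p_1 > p_0$. By Dirichlet's theorem there is a prime $p_2 > p_1$ with $p_2 \equiv -1 \bmod p_1(p_1-1)$. Then $p_2(p_2-1) \equiv 2 \bmod p_1(p_1-1)$, and so
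\begin{equation} \label{eq-gcd}
\gcd\big(p_1(p_1-1), \, p_2(p_2-1)\big) = 2.
\end{equation}
The group $G_w$ acts transitively on $A/pA$ by $(a,k) \cdot x := w^k x + a$, and the stabilizer of $0$ is $\Gamma_p$. Let $\alpha$ be the map from $G_w$ onto its image $Q$ in the symmetric group of $A/p_1A \sqcup A/p_2A$.

Let $H < Q$ have a cyclic normal subgroup whose index is a power of the prime $\ell$. Since $\overline H$ has finite index in $G_w$, its heights form a group $k\Z$ with $k \geq 1$. If $k > r$, we are in case (\ref{case-1}). Suppose that $k \leq r$. By (\ref{eq-gcd}) there is $p \in \{p_1,p_2\}$ such that the largest power of $\ell$ dividing $p(p-1)$ is at most $2$. In particular $p \neq \ell$. We show that $\overline H$ fixes a point of $A/pA$, which gives case (\ref{case-2}).

Let $H'$ be the image of $\overline H$ in the symmetric group of $A/pA$. It is a quotient of $H$, so it has a cyclic normal subgroup $C$ such that $H'/C$ is an $\ell$-group. It is generated by the image $P$ of $\overline H \cap A$ and by one map $h \colon x \mapsto w^k x + a$. The group $P$ consists of translations, is normal in $H'$, and has exponent dividing $p$. As $p \neq \ell$, it lies in $C$. So $P$ has order $1$ or $p$, and the order of $\Aut(P)$ divides $p-1$.

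The conjugation action of $H'$ on $P$ factors through the $\ell$-group $H'/C$. By the choice of $p$, its image in $\Aut(P)$ has order at most $2$. Therefore $h^2$ centralizes $P$, which means that $(w^{2k}-1)P = 0$. Since $w^{2k}-1$ is invertible, $P$ is trivial. So $H'$ is generated by $h$ and fixes the point $(1-w^k)^{-1}a$.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm-FH}]
We verify the hypothesis of Proposition~\ref{prop-criterion} with $N = 4d+5$. Let $r \in \N$. Choose $p_0$ such that Proposition~\ref{prop-cover} applies to all primes $p > p_0$, and choose $\alpha$ as in Lemma~\ref{lem-hyp}. Let $\overline H$ be the preimage of a hyper-elementary subgroup. In case (\ref{case-1}) of the lemma, the sets
\[
\big\{ (a,j) \in G_w \,\big|\, (n-1)k \leq j < (n+2)k \big\} \qquad (n \in \Z)
\]
form a $(3,r)$-cover for $\overline H$, with stabilizers in $A$. In case (\ref{case-2}), a translate of the cover from Proposition~\ref{prop-cover} is an $(N,r)$-cover for $\overline H$.
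\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $w$ be neither zero nor a root of unity, and let $F$ be finite. By Theorem~\ref{thm-FH} and Proposition~\ref{prop-BL}, FJC holds for $G_w \wr F$ with respect to the family of virtually abelian subgroups. By Lemma~\ref{lem-FJCw}~(\ref{w4}) and Proposition~\ref{prop-inherit}~(3), it holds with respect to the virtually cyclic subgroups. Thus $G_w$ satisfies FJCw. By Proposition~\ref{prop-reduction}, every virtually solvable group satisfies FJCw, and in particular FJC.
\end{proof}

\section*{List of notation}

\noindent
\begin{tabularx}{\textwidth}{lX}
$A$, $d$ & the ring $\Z[w,w^{-1}]$ and the degree of $w$ \\
$B_r$ & closed ball of radius $r$ around the identity \\
$G_w$, $\Gamma_p$ & the groups $A \rtimes \Z$ and $pA \rtimes \Z$ \\
$Y$, $V$ & the $A$-modules $\Hom(A,\R/\Z)$ and $\Hom(A,\R)$ \\
$\log$ & the map $Y \to V$ of Lemma~\ref{lem-log} \\
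$U_i$ & the marker sets of Lemma~\ref{lem-marker} \\
$\chi$, $\theta$, $T_{i,n}$, $\Lambda$ & defined in the proof of Proposition~\ref{prop-cover}
\end{tabularx}

\end{document}
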